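\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\FQ}{\mathbb{F}_Q}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\TQq}{\operatorname{Tr}^{Q}_{q}}

\begin{document}

\title{A Short Derivation of the Weight Hierarchy of Some Reducible Cyclic Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xiong, Li and Ge determined all the generalized Hamming weights (GHWs) of a family of cyclic codes with arbitrarily many nonzeroes in three cases, using Gauss periods and a separate optimization in each case. In this paper, we give one short proof for all three cases. It uses no characters and no exchange argument. The key observation is that the relevant counting function at least doubles with each added dimension, which makes it superadditive.
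\end{abstract}

\section{Introduction}\label{sec1}

Let $\cC\subset\Fq^n$ be a linear code. The {\em support} $\supp(\cD)$ of a subcode $\cD$ is the set of coordinates on which $\cD$ does not vanish identically. For $1\le r\le\dim\cC$, the number
$$
d_r(\cC)=\min\{|\supp(\cD)| : \cD \mbox{ is an $r$-dimensional subcode of } \cC\}
$$
is the $r$-th {\em generalized Hamming weight} (GHW) of $\cC$, and these numbers form the {\em weight hierarchy} of $\cC$. They go back to Helleseth, Kl{\o}ve and Mykkeltveit \cite{HKM}, and became widely studied after Wei \cite{Wei} related them to the wire-tap channel of type II. A survey can be found in \cite{TV}.

Yang, Li, Feng and Lin \cite{YLFL} computed GHWs of irreducible cyclic codes by means of Gauss sums. Xiong, Li and Ge \cite{XLG} carried the method over to the reducible codes of \cite{YXDL}, when a certain index $N$ equals $1$ or $2$. Their proof first writes the GHWs in terms of Gauss periods. The two cases with $N=1$ are then handled by greedy choices of subspaces, whose optimality is left to the reader. The case $N=2$ needs a second character sum computation, the quadratic Gauss sum, and exchange operations on ordered tuples of dimensions. The closest later work that we know is by S.~Li \cite{Li}, on a semiprimitive case with $N>2$. There a dimension count takes the place of the Gauss sum, but both character sum computations remain and the exchange argument is longer.

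In this paper we reprove both theorems of \cite{XLG} by counting vectors in subspaces. This view of GHWs is classical \cite{HKY,TV}; see also \cite[Theorem 1]{FLi}. We borrow the dimension count from \cite{Li} and the shape of the extremal subspaces from \cite{XLG}. The proof is simpler in two respects. First, the character sums are not needed at all. Second, the three optimizations are replaced by a single inequality, Lemma~\ref{lem:growth}, whose proof takes a few lines. Apart from linear algebra and the basic structure of finite fields, we use only the trace description of cyclic codes.

Section~\ref{sec2} states the theorems and Section~\ref{sec3} fixes notation. Section~\ref{sec4} turns the GHWs into a counting problem, which is solved in Section~\ref{sec5}. Section~\ref{sec6} concludes with two further consequences of the argument.

\section{Main results}\label{sec2}

Let $q$ be a prime power, $Q=q^m$, and $\ga$ a primitive element of $\FQ$. The codes depend on integers $a,e,t,\De_1,\ldots,\De_t$ subject to the following assumptions:
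\begin{itemize}
\item[i)] $1\le t\le e$, $e\mid(Q-1)$ and $a\not\equiv0\pmod{Q-1}$;
\item[ii)] if $t\ge2$, the $\De_j$ are distinct modulo $e$ and $\gcd(\De_2-\De_1,\ldots,\De_t-\De_1,e)=1$;
\item[iii)] with $a_j\equiv a+\frac{Q-1}{e}\De_j\pmod{Q-1}$, the minimal polynomials of $\ga^{-a_1},\ldots,\ga^{-a_t}$ over $\Fq$ are distinct and have degree $m$.
\end{itemize}
Put
$$
\de=\gcd(Q-1,a_1,\ldots,a_t),\qquad n=\frac{Q-1}{\de},\qquad N=\gcd\left(\frac{Q-1}{q-1},ae\right).
$$
The product of the polynomials in iii) is the parity check polynomial of an $[n,tm]$ cyclic code $\cC$ over $\Fq$. We write $d_r=d_r(\cC)$. The following are Theorems 1 and 2 of \cite{XLG}.

\begin{theorem}\label{main1}
Suppose $e=t\ge1$. Let $0\le s\le t-1$ and $(t-s-1)m<r\le(t-s)m$.
\begin{itemize}
\item[(i).] If $N=1$, then
$$
d_r=\frac{q^m-1}{\de}\left(1-\frac st\right)-\frac{q^{(t-s)m-r}-1}{t\de}.
$$
\item[(ii).] If $N=2$, then
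$$
d_r=\begin{cases}
\frac{q^m-1}{\de}\left(1-\frac st\right)-\frac{1}{t\de}\bigl(q^{(t-s-\frac12)m-r}+1\bigr)\bigl(q^{\frac m2}-1\bigr) & \text{if $r\le(t-s-\frac12)m$},\\[3pt]
\frac{q^m-1}{\de}\left(1-\frac st\right)-\frac{2}{t\de}\bigl(q^{(t-s)m-r}-1\bigr) & \text{if $r>(t-s-\frac12)m$}.
\end{cases}
$$
\end{itemize}
\end{theorem}

\begin{theorem}\label{main2}
Suppose $e>t\ge1$, $N=1$, and $\{\De_1,\ldots,\De_t\}$ is an arithmetic progression modulo $e$. Then
$$
d_r=\begin{cases}
\frac{q^m-1}{\de}\left(1-\frac{t-1}{e}\right)-\frac{e-t+1}{e\de}(q^{m-r}-1) & \text{if $1\le r\le m$},\\[3pt]
\frac{q^m-1}{\de}\left(1-\frac se\right)-\frac{q^{(t-s)m-r}-1}{e\de} & \text{if $(t-s-1)m<r\le(t-s)m$, $0\le s\le t-2$}.
\end{cases}
$$
\end{theorem}

\section{Preliminaries}\label{sec3}

Subspaces and dimensions are always taken over $\Fq$. We equip $\FQ^t$ with the non-degenerate $\Fq$-bilinear form $\langle x,y\rangle=\TQq\bigl(\sum_{j}x_jy_j\bigr)$, where $\TQq$ is the trace from $\FQ$ to $\Fq$, and we put
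$$
v_i=(\ga^{a_1i},\ldots,\ga^{a_ti})\in\FQ^t,\qquad i\in\Z.
$$
The trace description of cyclic codes \cite{Del} says that $x\mapsto(\langle x,v_i\rangle)_{i=1}^n$ is an $\Fq$-isomorphism from $\FQ^t$ onto $\cC$. From the definitions, $v_{i+n}=v_i$ and $v_{i+e}=\ga^{ae}v_i$.

In both theorems we may number the $\De_j$ so that $\De_j\equiv\De_1+(j-1)b\pmod e$ with $\gcd(b,e)=1$. Indeed, $b=1$ works if $t=1$ or $t=e$, and otherwise the common difference is prime to $e$ by ii). Then $\be=\ga^{b(Q-1)/e}$ has order $e$ and
$$
v_h=\ga^{a_1h}\bigl(1,\be^h,\ldots,\be^{(t-1)h}\bigr).
$$
By the Vandermonde determinant,
\begin{equation}\label{eq:indep}
\mbox{any $t$ of the vectors $v_1,\ldots,v_e$ are linearly independent over $\FQ$.}
\end{equation}

\section{An expression of the GHWs}\label{sec4}

Let $\Ga$ be the subgroup of $\FQ^*$ generated by $\ga^N$. For a subspace $V\subset\FQ^t$, define
$$
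V_h=\{z\in\FQ : zv_h\in V\},\qquad S(V)=\sum_{h=1}^e|V_h\cap\Ga|.
$$
Each $V_h$ is a subspace of $\FQ$ isomorphic to $V\cap\FQ v_h$. Forms of the next formula were derived through character sums in \cite{YLFL} for $t=1$ and in \cite{XLG} for $e=t$. We keep only the multiplicity count of \cite[Section IV]{XLG}.

\begin{lemma}\label{lem:expr}
We have $e\mid N(q-1)$, and for $1\le r\le tm$,
$$
d_r=n-\frac{N}{e\de}\max\{S(V) : \dim V=tm-r\}.
$$
\end{lemma}

\begin{proof}
The subcode corresponding to a subspace $H\subset\FQ^t$ vanishes at coordinate $i$ exactly when $v_i\in H^\perp$. So $n-d_r$ is the maximum of $Z(V)=|\{1\le i\le n : v_i\in V\}|$ over all $V$ of dimension $tm-r$.

There are $(q-1)\de Z(V)$ pairs $(\la,i)$ with $\la\in\Fq^*$, $1\le i\le Q-1$ and $\la v_i\in V$. Write $i=h+ej$ with $1\le h\le e$ and $0\le j<\frac{Q-1}{e}$, so that $\la v_i=\la\ga^{aej}v_h$. By the definition of $N$, the homomorphism
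$$
\Fq^*\times\bigl(\Z/\tfrac{Q-1}{e}\Z\bigr)\longrightarrow\FQ^*,\qquad(\la,j)\mapsto\la\ga^{aej}
$$
has image $\Ga$. Its kernel therefore has order $N(q-1)/e$, and the number of pairs also equals $\frac{N(q-1)}{e}S(V)$. Both assertions follow.
\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}\label{sec5}

\subsection{Two working lemmas}

We first bound a single term of $S(V)$. If $N=2$, then $1+q+\cdots+q^{m-1}$ is even, so $q$ is odd and $m$ is even. The values below are those of \cite{YLFL,XLG}, and the proof is the one given for $N>2$ in \cite[Section 4]{Li}.

\begin{lemma}\label{lem:one}
Let $N\in\{1,2\}$ and $0\le u\le m$. The maximum of $|U\cap\Ga|$ over the $u$-dimensional subspaces $U\subset\FQ$ is
$$
f(u)=\begin{cases}
q^u-1 & \text{if $N=1$ or $u\le\frac m2$},\\
\frac12\bigl(q^{\frac m2}-1\bigr)\bigl(q^{u-\frac m2}+1\bigr) & \text{if $N=2$ and $u\ge\frac m2$}.
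\end{cases}
$$
\end{lemma}

\begin{proof}
For $N=1$ we have $\Ga=\FQ^*$ and there is nothing to prove. Let $N=2$ and let $K$ be the subfield of order $q^{m/2}$. The index $q^{m/2}+1$ of $K^*$ is even, so $K^*\subset\Ga$. For $u\le\frac m2$, any $U\subset K$ thus attains the trivial bound $q^u-1$.

Let $u\ge\frac m2$. The set $\FQ^*\setminus\Ga$ consists of $\frac12(q^{m/2}+1)$ cosets $zK^*$. For each of them $\dim(U\cap zK)\ge u-\frac m2$, with equality if $U\supset K$, since $K+zK=\FQ$. Hence
$$
|U\cap\Ga|\le q^u-1-\tfrac12\bigl(q^{\frac m2}+1\bigr)\bigl(q^{u-\frac m2}-1\bigr)=f(u),
$$
with equality if $U\supset K$.
\end{proof}

The second lemma does all of the optimization.

\begin{lemma}\label{lem:growth}
Let $w\ge1$, and let $f$ be any real function on $\{0,\ldots,m\}$ with $f(0)=0$ and
\begin{equation}\label{eq:growth}
f(u+1)\ge(w+1)f(u),\qquad 0\le u<m.
\end{equation}
Extend $f$ to all nonnegative integers by $f(x+m)=f(x)+f(m)$. Then $f$ is nondecreasing, and
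\begin{align}
f(x)+wf(y)&\le f(x+y)\qquad\mbox{for } 0\le y\le x<m,\label{eq:strong}\\
f(x)+f(y)&\le f(x+y)\qquad\mbox{for all } x,y\ge0.\label{eq:super}
\end{align}
\end{lemma}

\begin{proof}
By (\ref{eq:growth}), $f$ is nonnegative and nondecreasing on $\{0,\ldots,m\}$, hence everywhere. Inequality (\ref{eq:strong}) is trivial for $y=0$, and for $y\ge1$ we have
$$
f(x+y)\ge f(x+1)\ge(w+1)f(x)\ge f(x)+wf(y).
$$
This implies (\ref{eq:super}), because $f(x+y)-f(x)-f(y)$ is symmetric and depends only on $x$ and $y$ modulo $m$.
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}
Put $w=e-t+1$. We check that the function $f$ of Lemma~\ref{lem:one} satisfies (\ref{eq:growth}). If $N=1$, then $w+1\le e+1\le q$ by Lemma~\ref{lem:expr}, and $q^{u+1}-1\ge q(q^u-1)$. If $N=2$, then $w=1$ and $q\ge3$. The same inequality covers $u<\frac m2$, and $q^{j+1}+1\ge2(q^j+1)$ covers $u=\frac m2+j$ with $j\ge0$. So Lemma~\ref{lem:growth} applies, and we extend $f$ accordingly.

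Write $k=tm-r=sm+l$ with $0\le s\le t-1$ and $0\le l<m$. This is the $s$ of the theorems, and $l=(t-s)m-r$. We claim that
\begin{equation}\label{eq:max}
\max_{\dim V=k}S(V)=\begin{cases}
sf(m)+f(l) & \text{if $s\le t-2$},\\
sf(m)+wf(l) & \text{if $s=t-1$}.
\end{cases}
\end{equation}

{\em Upper bound.} Let $\dim V=k$, and let $u_1\ge\cdots\ge u_e$ be the dimensions of the spaces $V_h$ in decreasing order. By (\ref{eq:indep}) we have $u_1+\cdots+u_t\le k$, and by Lemma~\ref{lem:one},
$$
S(V)\le\sum_{h=1}^ef(u_h)\le f(u_1)+\cdots+f(u_{t-1})+wf(u_t).
$$
If $u_h=m$ for all $h<t$, then $s=t-1$ and $u_t\le l$, so $S(V)\le sf(m)+wf(l)$. Otherwise $t\ge2$ and $u_{t-1}<m$. Applying (\ref{eq:strong}) to the last two terms, and then (\ref{eq:super}), we get
$$
S(V)\le f(u_1+\cdots+u_t)\le f(k)=sf(m)+f(l).
$$

{\em Attainment.} Take an $l$-dimensional $U\subset\FQ$ with $|U\cap\Ga|=f(l)$, and let
$$
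V=\FQ v_1+\cdots+\FQ v_s+Uv_{s+1}.
$$
Then $\dim V=k$ by (\ref{eq:indep}). The first $s$ terms of $S(V)$ equal $f(m)$ and the next one equals $f(l)$. This suffices unless $s=t-1$ and $w>1$. In that case $N=1$. Each of the $w$ spaces $V_t,\ldots,V_e$ has dimension at least $k+m-tm=l$, and so contributes at least $q^l-1=f(l)$. This proves (\ref{eq:max}).

Since $Nf(m)=q^m-1$, Lemma~\ref{lem:expr} now gives
$$
d_r=\frac{q^m-1}{\de}\left(1-\frac se\right)-\frac{Nf((t-s)m-r)}{e\de}\cdot
\begin{cases}
1 & \text{if $s\le t-2$},\\
e-t+1 & \text{if $s=t-1$}.
\end{cases}
$$
With the values of $f$ from Lemma~\ref{lem:one}, this is Theorem~\ref{main1} when $e=t$ and Theorem~\ref{main2} when $e>t$.
\end{proof}

\section{Conclusion}\label{sec6}

We have derived all the weight hierarchies of \cite{XLG} from two elementary counts and the growth condition (\ref{eq:growth}). We end with two further consequences, neither of which is used above. Note that Lemma~\ref{lem:expr} holds for every $N$.

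\begin{itemize}
\item[1).] The case $N=2$, $e>t$ was left open in \cite{XLG}. For $N=2$ we in fact have $f(u+1)\ge\frac{q+1}{2}f(u)$ for $0\le u<m$, since $2(q^{j+1}+1)\ge(q+1)(q^j+1)$. So if the $\De_j$ form an arithmetic progression modulo $e$ and $e-t\le\frac{q-3}{2}$, the proof of (\ref{eq:max}) for $s\le t-2$ applies unchanged. It gives $d_r=n-\frac{2}{e\de}f(tm-r)$ for $m<r\le tm$. We make no claim for $r\le m$ or for larger $e-t$.

\item[2).] Lemma~\ref{lem:growth} also replaces the exchange argument of \cite{Li}. In the setting of that paper, $e=t$, $m$ is even, and $M=(q^{m/2}+1)/N$ is an integer with $M\ge2$. Now $\Ga$ consists of $M$ cosets of $K^*$, and the proof of Lemma~\ref{lem:one} gives $f(u)=q^u-1$ for $u\le\frac m2$ and $f(u)=q^{m/2}-1+(M-1)(q^{u-m/2}-1)$ for $\frac m2\le u\le m$. The extension of $f$ is therefore $f_1+(M-2)f_2$, where $f_1$ extends $q^u-1$ from $\{0,\ldots,\frac m2\}$ and $f_2$ extends $\max\{0,q^{u-m/2}-1\}$ from $\{0,\ldots,m\}$. By Lemma~\ref{lem:growth} with $w=1$ (and with $\frac m2$ in place of $m$ for $f_1$), both are nondecreasing and satisfy (\ref{eq:super}). Hence so does $f$, and for $e=t$ the proof of (\ref{eq:max}) needs nothing more. Thus $d_r=n-\frac{N}{t\de}f(tm-r)$, which is \cite[Theorem 1]{Li}.
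\end{itemize}

\begin{thebibliography}{10}

\bibitem{Del}
P.~Delsarte, ``On subfield subcodes of modified Reed-Solomon codes,'' {\em IEEE Trans. Inf. Theory}, vol.~21, pp.~575--576, 1975.

\bibitem{HKM}
T.~Helleseth, T.~Kl{\o}ve, and J.~Mykkeltveit, ``The weight distribution of irreducible cyclic codes with block lengths $n_1((q^l-1)/N)$,'' {\em Discrete Math.}, vol.~18, pp.~179--211, 1977.

\bibitem{HKY}
T.~Helleseth, T.~Kl{\o}ve, and {\O}.~Ytrehus, ``Generalized Hamming weights of linear codes,'' {\em IEEE Trans. Inf. Theory}, vol.~38, pp.~1133--1140, 1992.

\bibitem{FLi}
F.~Li, ``A class of cyclotomic linear codes and their generalized Hamming weights,'' arXiv:1708.04415, 2017.

\bibitem{Li}
S.~Li, ``The weight hierarchy of a family of cyclic codes with arbitrary number of nonzeroes,'' {\em Finite Fields Appl.}, vol.~45, 2017. Numbering as in arXiv:1702.01309.

\bibitem{TV}
M.~A. Tsfasman and S.~G. Vl\u{a}du\c{t}, ``Geometric approach to higher weights,'' {\em IEEE Trans. Inf. Theory}, vol.~41, pp.~1564--1588, 1995.

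\bibitem{Wei}
V.~K. Wei, ``Generalized Hamming weights for linear codes,'' {\em IEEE Trans. Inf. Theory}, vol.~37, pp.~1412--1418, 1991.

\bibitem{XLG}
M.~Xiong, S.~Li, and G.~Ge, ``The weight hierarchy of some reducible cyclic codes,'' arXiv:1504.01274, 2015.

\bibitem{YXDL}
J.~Yang, M.~Xiong, C.~Ding, and J.~Luo, ``Weight distribution of a class of cyclic codes with arbitrary number of zeros,'' {\em IEEE Trans. Inf. Theory}, vol.~59, pp.~5985--5993, 2013.

\bibitem{YLFL}
M.~Yang, J.~Li, K.~Feng, and D.~Lin, ``Generalized Hamming weights of irreducible cyclic codes,'' {\em IEEE Trans. Inf. Theory}, vol.~61, pp.~4905--4913, 2015; arXiv:1410.2702.

\end{thebibliography}

\end{document}
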